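# Quantum MDS codes of quadratic distance, and stabilizer codes beyond the Hermitian construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of a prime $p$. We show that a linear code over $\mathbb F_{q^2}$ that is self-orthogonal for $\sum x_iy_i^p$ gives a $q$-ary stabilizer code, with the parameters that the Hermitian construction gives for $\sum x_iy_i^q$. We obtain quantum MDS codes of distance $2+(q^2-1)/(p+1)$. The known infinite families stop at $q+1$, and the order $q^2$ is best possible. For every non-prime $q\ge16$ we obtain codes above the asymptotic quantum Gilbert–Varshamov bound, which the known algebraic-geometry bound cannot do for $q\le300$. We also remove the entanglement assistance from a large range of quantum projective Reed–Muller codes.

## 1. Introduction

Throughout, $q=p^h$ with $p$ prime, $Q=q^2$ and $F=\mathbb F_Q$. We write $d(C)$ for the minimum distance of a code and $C^\perp$ for its Euclidean dual.

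### Previous results

Suppose that a linear $[n,k]$ code $C$ over $F$ satisfies $\sum x_iy_i^q=0$ for all $x,y\in C$. The Hermitian construction [1, 2] then gives an $[[n,n-2k,\ge d(C^\perp)]]_q$ quantum code. For evaluation codes the condition fails early, because $fg^q$ has $q+1$ times the degree of $f$ and $g$.

One remedy is pre-shared entanglement, whose amount is determined by the Hermitian hull of $C$. Ruano and San-José [3] computed or bounded this amount for projective Reed–Muller codes over the plane; see [4, 5] for later work on these hulls. The same obstruction limits two central existence problems.

**Quantum MDS codes.** These are the codes $[[n,n-2d+2,d]]_q$, which meet the quantum Singleton bound [6].

- Many families with $d\le q+1$ are known, with lengths reaching $q^2+1$ [7, 8, 9]. Recent work still aims at distances above $q/2+1$ [10].
- Ball [9] proved that the Hermitian construction cannot give $d\ge q+2$ from any generalized Reed–Solomon (GRS) code.
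- To our knowledge, only finitely many quantum MDS codes with $d\ge q+2$ were known. Examples are $[[6,0,4]]_2$, $[[10,0,6]]_3$, $[[10,0,6]]_4$, $[[12,0,7]]_5$, $[[14,0,8]]_5$, $[[18,0,10]]_5$ and $[[18,0,10]]_7$ [9, 11, 12].
- For $d\ge3$ one has $n\le q^2+d-2$ [11]. Since $n\ge 2d-2$, this gives $d\le q^2$.

**Asymptotically good codes.** Let $R_q(\delta)$ be the largest asymptotic rate of $q$-ary stabilizer codes of relative distance $\delta$. Put $H(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$. The quantum Gilbert–Varshamov bound [1] is
$$R_q(\delta)\ge R_{\rm GV}(\delta):=1-\delta\log_q(q^2-1)-H(\delta)/\ln q .$$
Recent improvements by polynomial factors [13] do not change this rate.

Algebraic-geometry codes [14, 15, 16] give, apart from a lower-order refinement,
$$R_q(\delta)\ge 1-2\delta-2/A(q).\tag{1}$$
Here $A(q)\le\sqrt q-1$ is Ihara's constant. Since $R_{\rm GV}(\delta)\ge1-2\delta-1/\log_2q$, the bound (1) cannot exceed $R_{\rm GV}$ when $q\le300$.

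### New results

The exponent $q$ in the Hermitian condition can be replaced by $p$, with no loss in the parameters.

**Theorem 1.** Let $q$ be a power of the prime power $r$, and let $C\subset F^n$ be a linear code of dimension $k$. Suppose there are $v_1,\dots,v_n\in F^*$, none of them an $(r+1)$-th power in $F$, such that
$$\sum_{i=1}^n v_ix_iy_i^r=0\qquad\text{for all }x,y\in C.\tag{2}$$
Then there is an $[[n,n-2k,\ge d(C^\perp)]]_q$ stabilizer code. In particular, this holds whenever $\sum x_iy_i^r=0$ for all $x,y\in C$.

The case $r=q$ contains the Hermitian construction. All our applications use $r=p$.

**Theorem 2.** For $d\ge2$, a stabilizer quantum MDS code $[[n,n-2d+2,d]]_q$ exists in each of the following cases.

(a) $n=q^2+1$ and $d\le 2+\dfrac{q^2-1}{p+1}$, except possibly when $p=2$ and $d=\dfrac{q^2+2}3$.

(b) $n\le q^2$ is a power of $p$ and $d\le2+\dfrac{n-2}{p+1}$.

(c) $n\le q^2$ is arbitrary and $d\le 2+\dfrac{n-2-t}{p+1}$, where $t=\left\lceil\dfrac{2n+1}{\log_2q}\right\rceil$.

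Part (a) passes the barrier $q+1$ for every non-prime $q$. For example, it gives
$$[[17,5,7]]_4,\qquad [[65,21,23]]_8,\qquad [[82,40,22]]_9,\qquad [[257,85,87]]_{16}.$$
Together with the upper bound $d\le q^2$, it shows that **in every fixed characteristic, the largest distance of a $q$-ary quantum MDS code is $\Theta(q^2)$.** For even $q$ this distance lies between $(q^2+5)/3$ and $q^2$.

The constant $1/(p+1)$ cannot be improved with Reed–Solomon codes, whatever additive identification of symbols with Pauli operators is used.

**Theorem 3.** Suppose that the stabilizer of a $q$-ary code is the image of an $[n,d-1]$ GRS code over $F$ under additive bijections $F\to\mathbb F_q^2$, one for each coordinate. If $d\ge q+1$, then
$$d\le 2+\frac{n-2}{p+1}.$$

Theorem 2(a) and (b) attain this bound. Theorem 2(c) attains it at every length $n\le q^2$, up to a factor $1-O(1/\log q)$.

Next, for $\delta$ in an initial range, we replace $A(q)$ in (1) by $A(q^2)=q-1$.

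**Theorem 4.** For $0<\delta\le\dfrac{q-2p-1}{(p+1)(q-1)}$,
$$R_q(\delta)\ge1-2\delta-\frac2{q-1}.$$
For every non-prime prime power $q\ge16$, this exceeds $R_{\rm GV}$ on an interval.

For $q=16$ and $\delta=1/5$, the new rate is $7/15\approx0.467$. The Gilbert–Varshamov rate is about $0.420$, and (1) is negative.

Finally, let $\mathrm{PRM}_s(m)$ be the projective Reed–Muller code over $F$. It consists of the values of the forms of degree $s$ at fixed representatives of the $n$ points of $\mathbb P^m(F)$.

**Theorem 5.** Let $m\ge1$ and $N=(q^2-1)/(p+1)$. If $s=mN$ or $0\le s\le mN-m-1$, then there is a stabilizer code
$$[[\,n,\ n-2\dim\mathrm{PRM}_s(m),\ \ge d(\mathrm{PRM}_s(m)^\perp)\,]]_q .$$
For $m=2$ its parameters are $[[n,\ n-(s+1)(s+2),\ \ge s+2]]_q$, with $n=q^4+q^2+1$.

These codes have the same length, distance bound and net rate as the Hermitian entanglement-assisted codes of [3], and they use no entanglement. The Hermitian codes of [3] avoid entanglement only for $s=q-1$ and $s=2(q-1)$. For $q=16$ these degrees are $15$ and $30$, while Theorem 5 covers every $s\le167$, and $s=170$.

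### Sources of the ingredients

The form $\sum x_iy_i^{p^e}$ is the Galois inner product of Fan and Zhang [17]. Galois self-orthogonal GRS codes, like those behind Theorem 2(a) and (b), are well studied [18, 19]. Outside the Hermitian case, they have been used for quantum codes whose local dimension is the full field size $q^2$.

The alternating trace forms in Section 2 are classical [20]. Coordinate-dependent weights go back to Rains's puncture code [6]; see also [16]. The new step is to use these trace forms as the commutation forms of single $q$-dimensional systems. This lowers the local dimension from $q^2$ to $q$.

## 2. The construction

We use the standard description of stabilizer codes [2, Theorem 13]. Give $\mathbb F_q^2$ the nondegenerate alternating $\mathbb F_p$-bilinear form
$$\langle(a,b),(a',b')\rangle=\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(ab'-a'b).$$
Give $(\mathbb F_q^2)^n$ the sum of these forms, and write $\perp_s$ for the corresponding dual. The weight of a vector is its number of nonzero pairs.

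> If an additive subgroup $S\subset(\mathbb F_q^2)^n$ satisfies $S\subset S^{\perp_s}$, then there is a stabilizer code in $(\mathbb C^q)^{\otimes n}$ of dimension $q^n/|S|$. Its distance is at least the minimum nonzero weight of $S^{\perp_s}$.

We call $S$ the stabilizer. It need not be $\mathbb F_q$-linear.

From now on $\mathrm{Tr}$ is the trace from $F$ to $\mathbb F_p$, and $\gamma$ is a generator of $F^*$. Let $r$ be as in Theorem 1. Then $\mathbb F_{r^2}\subset F$, so $r+1$ divides $Q-1$, and $\gamma$ is not an $(r+1)$-th power.

**Lemma 6.** Let $v\in F^*$ not be an $(r+1)$-th power. Define
$$\omega_v(x,y)=\mathrm{Tr}\big(v(xy^r-x^ry)\big),\qquad L_v(y)=vy^r-(vy)^{1/r}.$$
Then $L_v$ is an additive bijection of $F$, and $\omega_v(x,y)=\mathrm{Tr}(xL_v(y))$. In particular, $\omega_v$ is a nondegenerate alternating $\mathbb F_p$-bilinear form on $F$.

*Proof.* The form is clearly bilinear and alternating. The trace is invariant under Frobenius, so $\mathrm{Tr}(vx^ry)=\mathrm{Tr}(x(vy)^{1/r})$. This gives the stated identity.

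Suppose that $L_v(y)=0$ with $y\ne0$. Then $v^ry^{r^2}=vy$, that is,
$$(vy^{r+1})^{r-1}=1.$$
Hence $vy^{r+1}\in\mathbb F_r^*$. Every element of $\mathbb F_r^*$ is a norm $z^{r+1}$ with $z\in\mathbb F_{r^2}\subset F$. Thus $v=(z/y)^{r+1}$, a contradiction.

So $L_v$ is bijective. Since the trace pairing is nondegenerate, so is $\omega_v$. ∎

**Proof of Theorem 1.** All nondegenerate alternating spaces of dimension $2h$ over $\mathbb F_p$ are isometric. By Lemma 6 we can therefore choose $\mathbb F_p$-linear isometries
$$\varphi_i:(F,\omega_{v_i})\longrightarrow(\mathbb F_q^2,\langle\ ,\ \rangle).$$
Put $\varphi=(\varphi_1,\dots,\varphi_n)$ and $S=\varphi(C)$, so that $|S|=q^{2k}$. For $x,y\in C$, apply (2) to both $(x,y)$ and $(y,x)$. This gives
$$\langle\varphi(x),\varphi(y)\rangle=\mathrm{Tr}\Big(\sum_iv_ix_iy_i^r-\sum_iv_iy_ix_i^r\Big)=0 .$$
Hence $S\subset S^{\perp_s}$.

For $y\in F^n$, put $L(y)=(L_{v_i}(y_i))_i$. Then $\varphi(y)\in S^{\perp_s}$ if and only if $\mathrm{Tr}(x\cdot L(y))=0$ for all $x\in C$. Since $C$ is $F$-linear, this says that $L(y)\in C^\perp$. Therefore
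$$S^{\perp_s}=\varphi\big(L^{-1}(C^\perp)\big).$$
Both $\varphi$ and $L$ are coordinatewise additive bijections, so they preserve weight. The minimum nonzero weight of $S^{\perp_s}$ is thus $d(C^\perp)$, and the quantum code has dimension $q^{n-2k}$.

For the last assertion of the theorem, take all $v_i=\gamma$. ∎

If $C$ is MDS, then $d(C^\perp)=k+1$, and we obtain a pure quantum MDS code $[[n,n-2k,k+1]]_q$.

The syndrome of a Pauli error $\varphi(y)$ determines $x\cdot L(y)$ for all $x\in C$. So any syndrome decoder for $C^\perp$ also decodes the quantum code.

In the applications we take $r=p$. We call $v\in F$ **admissible** if it is nonzero and not a $(p+1)$-th power.

## 3. Projective Reed–Muller codes and length $q^2+1$

We need two standard facts.

**Lemma 7.** Let $m\ge1$.

(i) If $\Phi$ is a form of degree $m(Q-1)$ in $m+1$ variables over $F$, then $\sum_{P\in\mathbb P^m(F)}\Phi(P)=0$.

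(ii) For every $e\ge m+1$ there is a form of degree $e$ over $F$ with no zero on $\mathbb P^m(F)$.

*Proof.* (i) The value $\Phi(P)$ does not depend on the representative of $P$, and $\Phi(0)=0$. So the sum of $\Phi$ over $F^{m+1}$ is $Q-1$ times the sum in question. Every monomial of $\Phi$ has some exponent $j<Q-1$, and $\sum_{a\in F}a^j=0$ for $0\le j<Q-1$. Hence the sum over $F^{m+1}$ vanishes.

(ii) Restrict the norm form of $\mathbb F_{Q^e}/F$ to an $F$-subspace of dimension $m+1$. ∎

**Proof of Theorem 5.** Let $\nu$ be a form of degree $mN-s$ with no zero on $\mathbb P^m(F)$. We take $\nu=1$ if $s=mN$, and use Lemma 7(ii) otherwise. The weights $v_P=\gamma\,\nu(P)^{p+1}$ are admissible.

If $f$ and $g$ are forms of degree $s$, then $\nu^{p+1}fg^p$ has degree $(p+1)mN=m(Q-1)$. Lemma 7(i) gives
$$\sum_Pv_Pf(P)g(P)^p=0,$$
so Theorem 1 applies.

Now let $m=2$. Then $s\le2N<Q$, so evaluation is injective and the dimension is $\binom{s+2}2$. Given $s+1$ points, a product of $s$ linear forms can be chosen to vanish at all of them except a prescribed one. Hence any $s+1$ coordinates are independent, and the dual distance is at least $s+2$. ∎

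**Proof of Theorem 2(a).** Put $s=d-2$, so that $0\le s\le N$. The code $\mathrm{PRM}_s(1)$ is an MDS code of length $Q+1$ and dimension $d-1$. Theorem 5 covers every such $s$ except $N-1$.

Let $s=N-1$ and let $p$ be odd. Choose a binary form $\nu$ of degree $(p+1)/2\ge2$ with no zero on $\mathbb P^1(F)$. The weights $v_P=\gamma\,\nu(P)^2$ are nonsquares. They are admissible because $p+1$ is even.

For forms $f,g$ of degree $s$, the form $\nu^2fg^p$ has degree $(p+1)N=Q-1$. So Lemma 7(i) and Theorem 1 apply again.

The remaining case, $p=2$ and $s=N-1$, is the stated exception. ∎

## 4. The other lengths

Let $T\subset F$ have $n\ge2$ elements. Put $\Pi(X)=\prod_{a\in T}(X-a)$ and $\lambda_a=1/\Pi'(a)$. Lagrange interpolation gives
$$\sum_{a\in T}\lambda_af(a)=0\qquad\text{whenever }\deg f\le n-2.\tag{3}$$
Let $C$ be the Reed–Solomon code of polynomials of degree at most $d-2$ on $T$. It is MDS of dimension $d-1$.

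**Proof of Theorem 2(b).** Take $T$ to be an additive subgroup of order $n$. Then $\Pi$ is a separable additive polynomial, so $\Pi'$ is a nonzero constant.

If $\deg f,\deg g\le d-2$, then $\deg(fg^p)\le(p+1)(d-2)\le n-2$. By (3), $\sum_af(a)g(a)^p=0$. Apply Theorem 1. ∎

For a general set $T$, we correct the weights $\lambda_a$ by a polynomial of small degree.

**Lemma 8.** Let $t=\lceil(2n+1)/\log_2q\rceil$. There is a monic $u\in F[X]$ of degree $t$ such that $\lambda_au(a)$ is admissible for every $a\in T$.

*Proof.* We use Weil's theorem in the following form [21, Chapters 4 and 9]. Let $\psi$ be a nontrivial Dirichlet character of $F[X]$ modulo a polynomial of degree $n$. Then $\sum_{u\text{ monic}}\psi(u)Z^{\deg u}$ is a polynomial of degree at most $n-1$, and its inverse roots have absolute value at most $\sqrt Q=q$. Consequently,
$$\Big|\sum_{u\text{ monic},\ \deg u=t}\psi(u)\Big|\le\binom{n-1}tq^t\le2^{n-1}q^t.\tag{4}$$

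Let $\chi$ be a character of $F^*$ of order $p+1$. Set $\chi^j(0)=0$ for all $j$, including $j=0$. The indicator function of the admissible elements is
$$\frac p{p+1}\sum_{j=0}^pb_j\chi^j,\qquad\text{where } b_0=1,\quad b_1=\dots=b_p=-\frac1p .$$
Let $U$ be the number of polynomials $u$ with the required property. Expanding the product of the $n$ indicators gives
$$\Big(\frac{p+1}p\Big)^nU=\sum_{\mathbf j\in\{0,\dots,p\}^T}\Big(\prod_{a\in T}b_{j_a}\chi^{j_a}(\lambda_a)\Big)\,\Sigma_{\mathbf j},$$
where
$$\Sigma_{\mathbf j}=\sum_{u\text{ monic},\ \deg u=t}\ \prod_{a\in T}\chi^{j_a}(u(a)).$$
The coefficient of $\Sigma_{\mathbf 0}$ is $1$. Since $\sum_j|b_j|=2$, the absolute values of the other coefficients add up to $2^n-1$.

For $\mathbf j\ne\mathbf 0$, the function $u\mapsto\prod_a\chi^{j_a}(u(a))$ is a Dirichlet character modulo $\Pi$. It is nontrivial by the Chinese remainder theorem, so (4) applies to $\Sigma_{\mathbf j}$.

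The term $\Sigma_{\mathbf 0}$ counts the monic polynomials of degree $t$ with no root in $T$. We claim that $\Sigma_{\mathbf 0}\ge Q^t/4$.

If $t=1$, then $q\ge2^{2n+1}$, and $\Sigma_{\mathbf 0}=Q-n\ge Q/4$.

If $t\ge2$, count only the polynomials with no root in $F$. Inclusion–exclusion gives
$$\frac{\Sigma_{\mathbf 0}}{Q^t}\ge\sum_{i=0}^t(-1)^i\binom QiQ^{-i}\ge\binom Q2Q^{-2}-\binom Q3Q^{-3}=\frac{Q^2-1}{3Q^2}\ge\frac14 .$$
The second inequality holds because the first two terms of the sum cancel, and the rest alternate with nonincreasing absolute values. This proves the claim.

Finally, $q^t\ge2^{2n+1}$, so
$$\Big(\frac{p+1}p\Big)^nU\ \ge\ \frac{q^{2t}}4-(2^n-1)2^{n-1}q^t\ >\ 0. \qquad\blacksquare$$

**Proof of Theorem 2(c).** Choose any $T$ of size $n$. Take $u$ from Lemma 8 and put $v_a=\lambda_au(a)$. If $\deg f,\deg g\le d-2$, then
$$\deg(ufg^p)\le t+(p+1)(d-2)\le n-2.$$
So (3) gives (2) with $r=p$, and Theorem 1 applies. ∎

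## 5. Optimality among Reed–Solomon stabilizers

**Proof of Theorem 3.** Put $k=d-1\ge q$. We absorb the column multipliers into the additive bijections. The GRS code then consists of the values of the binary forms of degree $k-1$ at representatives $P_1,\dots,P_n$ of distinct points of $\mathbb P^1(F)$.

Pulling back the standard form gives nondegenerate alternating $\mathbb F_p$-bilinear forms $\beta_1,\dots,\beta_n$ on $F$ with
$$\sum_i\beta_i\big(f(P_i),g(P_i)\big)=0\tag{5}$$
for all binary forms $f,g$ of degree $k-1$.

Every $\mathbb F_p$-linear map $F\to F$ has the form $y\mapsto\sum_{j=0}^{2h-1}c_jy^{p^j}$. Using the trace pairing, we can therefore write
$$\beta_i(x,y)=\sum_{j=0}^{2h-1}\mathrm{Tr}\big(c_{ij}\,xy^{p^j}\big).$$
Put $B_j(f,g)=\sum_ic_{ij}f(P_i)g(P_i)^{p^j}$. Replacing $(f,g)$ by $(\lambda f,\mu g)$ in (5) gives
$$\mathrm{Tr}\Big(\lambda\sum_jB_j(f,g)\,\mu^{p^j}\Big)=0\qquad\text{for all }\lambda,\mu\in F.$$
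So the inner sum vanishes for every $\mu\in F$. It is a polynomial in $\mu$ of degree less than $Q$. Hence $B_j(f,g)=0$ for all $j$, $f$ and $g$.

We claim that $c_{1j}\ne0$ for some $j\ne0$. Otherwise $\beta_1(x,y)=\mathrm{Tr}(c_{10}xy)$, and $\mathrm{Tr}(c_{10}x^2)=0$ for all $x$. Every element of $F$ is a sum of two squares, so $c_{10}=0$. This contradicts nondegeneracy.

Fix such a $j$. If $j>h$, raise the identity $B_j(f,g)=0$ to the power $p^{2h-j}$ and interchange $f$ and $g$. In either case we obtain a power $\rho$ of $p$ with $p\le\rho\le q$, and a nonzero vector $(c_i)\in F^n$, such that
$$\sum_ic_if(P_i)g(P_i)^\rho=0\qquad\text{for all }f,g.$$

Since $k\ge\rho$, the integers $a+\rho b$ with $0\le a,b\le k-1$ fill the interval from $0$ to $e=(\rho+1)(k-1)$. Thus the products $fg^\rho$ span all binary forms of degree $e$.

Any $e+1$ or fewer distinct points impose independent conditions on these forms. Since $(c_i)\ne0$, we conclude that
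$$n\ge e+2\ge(p+1)(d-2)+2. \qquad\blacksquare$$

## 6. The asymptotic bound

We use Stichtenoth's tower [22, Theorem 1.7]. It provides a sequence of function fields $E$ with full constant field $F$. Each is a separable extension of a rational function field $F(w)$, of degree $M\to\infty$, and has the following properties.

1. The places $w=\alpha$ with $\alpha\in\mathbb F_q^*$ split completely in $E$.
2. The zero and pole divisors of $w$ are $e_0A$ and $e_\infty B$, where $A$ and $B$ are effective and $e_0,e_\infty\to\infty$.
3. The different of $E/F(w)$ is $2(e_0-1)A+2(e_\infty-1)B$.
4. The genus is $g=M+1-\deg A-\deg B$.

**Proof of Theorem 4.** Let $D$ be the sum of the $n=(q-1)M$ rational places in property 1. Along the sequence,
$$\deg A=\frac M{e_0}=o(n),\qquad \deg B=\frac M{e_\infty}=o(n),\qquad g=\frac n{q-1}+o(n).$$

*Self-orthogonality.* Put $\eta=dw/(w-w^q)$. We have
$$(dw)=2(e_0-1)A-2B,\qquad (w-w^q)=D+e_0A-qe_\infty B.$$
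Therefore
$$(\eta)=-D+(e_0-2)A+(qe_\infty-2)B .$$
At a place of $D$ above $w=\alpha$, the function $w-\alpha$ is a local parameter, and $w-w^q=(w-\alpha)-(w-\alpha)^q$. So $\eta$ has residue $1$ there.

Let $G=aA+bB$, where $a$ and $b$ are integers with
$$0\le a\le\frac{e_0-2}{p+1},\qquad0\le b\le\frac{qe_\infty-2}{p+1}.$$
For $f_1,f_2\in\mathcal L(G)$, the divisor of $f_1f_2^p\eta$ is at least $(\eta)-(p+1)G\ge-D$. The residue theorem gives
$$\sum_{P\in D}f_1(P)f_2(P)^p=0 .$$
So Theorem 1 applies to the code $C$ obtained by evaluating $\mathcal L(G)$ on $D$.

*Parameters.* Increase $a$ and $b$ one unit at a time. Then $\deg G$ runs, in steps of size $o(n)$, from $0$ to
$$\frac{(q+1)\,n}{(p+1)(q-1)}-o(n).$$
The hypothesis on $\delta$ says that $\delta+\frac2{q-1}\le\frac{q+1}{(p+1)(q-1)}$. We can therefore choose $G$ with
$$\deg G=\Big(\delta+\frac2{q-1}\Big)n+o(n).$$
Since $\delta>0$, eventually $\deg G>2g-2$. The Riemann–Roch theorem and the Goppa bound [23, Section 2.2] give
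$$\dim C\le\deg G+1-g=\Big(\delta+\frac1{q-1}\Big)n+o(n),$$
$$d(C^\perp)\ge\deg G-2g+2=\delta n+o(n).$$
Theorem 1 now gives the stated rate.

*Comparison with Gilbert–Varshamov.* The new rate minus $R_{\rm GV}(\delta)$ equals $\Delta(\delta)/\ln q$, where
$$\Delta(\delta)=H(\delta)-\delta\ln\frac{q^2}{q^2-1}-\frac{2\ln q}{q-1}.$$
By continuity, it suffices to find one permitted $\delta$ with $\Delta(\delta)>0$.

For $q=16$, the value $\delta=1/5$ is permitted, and $\Delta(\delta)>0.12$. For $q=25$, the value $\delta=7/72$ is permitted, and $\Delta(\delta)>0.04$.

Every non-prime prime power $q\ge27$ satisfies $q\ge6p+5$, so $\delta=4/(q-1)$ is permitted. For this $\delta$,
$$-(1-\delta)\ln(1-\delta)\ge\delta(1-\delta)>\frac{\delta}{q^2-1}\ge\delta\ln\frac{q^2}{q^2-1}.$$
It follows that
$$\Delta(\delta)>\delta\ln\frac1\delta-\frac{2\ln q}{q-1}=\frac2{q-1}\ln\frac{(q-1)^2}{16q}>0. \qquad\blacksquare$$

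## 7. What remains open

For prime $q$, Theorem 1 reduces to the Hermitian construction. We do not know whether quantum MDS codes with $d\ge q+2$ exist for infinitely many primes $q$.

The long codes of Theorem 2 have rate at least $(p-1)/(p+1)-o(1)$. By Theorem 3, quantum MDS codes with $d>q$ and asymptotically smaller rate require stabilizers that do not come from Reed–Solomon codes over $\mathbb F_{q^2}$.
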